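# Almost Gallai colourings have at most ½ n log₂ n + O(n) rainbow triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge-colouring of $K_n$ is *almost Gallai* if no two rainbow triangles share an edge. Let $\tau_3(n)$ be the maximum number of rainbow triangles in such a colouring. Grebennikov, Mattos and Szabó proved that $(\frac12-o(1))n\log_2 n\le \tau_3(n)\le O(n^{\sqrt2}\log n)$ and conjectured that $\tau_3(n)=O(n\log n)$. We prove the conjecture and determine the leading constant: $\tau_3(n)=\frac12 n\log_2 n+O(n)$.

## 1. Introduction

All logarithms are in base 2. A triangle in an edge-coloured complete graph is *rainbow* if its edges have three different colours. Colourings without rainbow triangles are described by a theorem of Gallai [2]; see also Gyárfás and Simonyi [5].

Grebennikov, Mattos and Szabó [4] introduced the following rainbow analogue of the Ruzsa–Szemerédi problem. A colouring of $E(K_n)$, with any number of colours, is *almost Gallai* if every edge lies in at most one rainbow triangle. What is the maximum number $\tau_3(n)$ of rainbow triangles in such a colouring? Their main result [4, Theorem 1.2] is
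$$\Big(\frac12-o(1)\Big)n\log n\le\tau_3(n)\le O\big(n^{\sqrt2}\log n\big),$$
and they conjectured that $\tau_3(n)=O(n\log n)$. To my knowledge these are the best previously known bounds. We prove the conjecture in a sharp form.

**Theorem 1.** *For every $n\ge1$,*
$$\frac12 n\log n-2n\;\le\;\tau_3(n)\;\le\;\frac12 n\log n+650n .$$

The upper bound is the new result. The lower bound comes from the hypercube construction of [4], which is therefore optimal up to an additive $O(n)$, however many colours are allowed. The constant 650 has not been optimised.

**Outline.** We reduce to colourings without modules and then repeatedly split vertex sets according to the colours seen by an *outside* vertex. Every split after the first has only two parts, apart from at most one vertex. This lets us select one edge from all but $O(n)$ rainbow triangles, in such a way that the selected edges of any one colour decompose recursively along matching cuts (Sections 3 and 4). The conjecture already follows at that point. For the sharp constant, we show that after deleting $O(n)$ selected edges, the different colours occupy disjoint vertex sets (Section 5).

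**Credit.** Modules go back to Gallai [2]. Refining a partition by outside vertices is a standard device in algorithms for modular decomposition; see [1, 6]. Matching cuts were introduced by Graham [3]. Our Lemma 6 extends the induction in [4, Lemma 5.1], which itself generalises the edge-isoperimetric inequality for the hypercube. Lemmas 3 and 4 are variants of results in [4, Section 6], and we give a different proof of the first. The paper is self-contained.

## 2. Preliminaries

Throughout, $c$ is an almost Gallai colouring of the complete graph on a set $V$ of $n$ vertices. If an edge $e$ lies in a rainbow triangle, the third vertex of that triangle is the *apex* of $e$, written $z_e$.

We constantly use the following rule.

> **(T)** If the triangle $uvw$ is not rainbow and $c(uv)\ne c(uw)$, then $c(vw)\in\{c(uv),c(uw)\}$.

A triangle that shares exactly one edge with a rainbow triangle is not rainbow, so (T) applies to it. Note also that the edges forming a rainbow triangle with a fixed vertex are a matching.

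**Lemma 2.** *For each vertex $x$, at most $10$ ordered pairs of colours have the form $(c(xa),c(xb))$ with $xab$ a rainbow triangle.*

*Proof.* Let $P_1,\dots,P_k$ be the distinct unordered pairs that occur. For each $i$, choose a rainbow triangle $xa_ib_i$ with $P_i=\{c(xa_i),c(xb_i)\}$, and let $Q_i$ be its set of three colours. Any two of these triangles meet only in $x$.

We claim that $P_i\subseteq Q_j$ or $P_j\subseteq Q_i$ whenever $i\ne j$. Otherwise, after renaming, $\alpha=c(xa_i)\notin Q_j$ and $\beta=c(xa_j)\notin Q_i$. By (T),
$$c(a_ia_j)\in\{\alpha,c(xa_j)\},\qquad c(a_ib_j)\in\{\alpha,c(xb_j)\}.$$
The four colours $\alpha,c(xa_j),c(xb_j),c(a_jb_j)$ are distinct, and $a_ia_jb_j$ is not rainbow. Hence $c(a_ia_j)=c(a_ib_j)=\alpha$. By symmetry $c(a_ia_j)=\beta$. This is impossible, since $\alpha\in Q_i$ and $\beta\notin Q_i$.

Each $Q_j$ contains at most two pairs $P_i$ with $i\neq j$. Thus $\binom k2\le 2k$, so $k\le5$. ∎

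The next two lemmas are needed only for the first split.

**Lemma 3.** *Consider an orientation of a complete tripartite graph with parts $V_1,V_2,V_3$ and $N$ vertices, in which no two cyclic triangles share an edge. Call a cyclic triangle positive if it runs $V_1\to V_2\to V_3\to V_1$. Then there are at most $2N$ positive triangles.*

*Proof.* Suppose not, and repeatedly delete vertices lying in at most two positive triangles. We reach a nonempty graph in which every vertex lies in at least three positive triangles. We work in this graph.

*Claim.* Let $a\ne a'$ lie in the same part, and let $a'\to s_i\to t_i\to a'$, for $1\le i\le d$, be the positive triangles at $a'$. Then the edges between $a$ and $\{s_1,t_1,\dots,s_d,t_d\}$ are either all directed away from $a$ or all directed towards $a$.

To prove this, note that $t_j\to s_i$ for $i\ne j$, since otherwise $a's_i$ lies in two cyclic triangles. Put
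$$I=\{i:s_i\to a\},\qquad J=\{j:a\to t_j\}.$$
Every index $i$ lies in $I\cup J$, since otherwise $s_it_i$ lies in two cyclic triangles.

Suppose that $I$ and $J$ are both nonempty. As $d\ge3$, there are distinct indices $i\in I$ and $j\in J$, and then $a\to t_j\to s_i\to a$ is cyclic. Any third index lies in $I$ or in $J$, and so gives a second cyclic triangle on $at_j$ or on $s_ia$. This is a contradiction. So one of $I,J$ is empty and the other contains every index, which proves the claim.

The incidence graph between vertices and positive triangles has minimum degree at least 3 and no 4-cycle. Take a shortest cycle $T_1,x_1,T_2,x_2,\dots,T_\ell,x_\ell$ in it, so $\ell\ge3$, and write $T_1=\{x_\ell,x_1,a\}$. The vertex $a$ lies in none of $T_2,\dots,T_\ell$. Otherwise the cycle would have a chord, or there would be a cycle of length at most $\ell+2<2\ell$.

Give each vertex $u$ outside the part of $a$ the sign $+$ if $a\to u$, and the sign $-$ otherwise. Give each $a'\ne a$ in the part of $a$ the common sign of the vertices $s_i,t_i$ in the claim. The sign is then constant on each positive triangle avoiding $a$. Following $T_2,\dots,T_\ell$, we see that $x_1$ and $x_\ell$ have the same sign. This contradicts the fact that $T_1$ is cyclic. ∎

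**Lemma 4.** *For each $v\in V$, at most $144n$ rainbow triangles in $V\setminus\{v\}$ have their vertices joined to $v$ in three different colours.*

*Proof.* Let $\mathcal T$ be the set of these triangles. Let $M$ be the matching of edges with apex $v$. No triangle of $\mathcal T$ has an edge in $M$.

If $xy\notin M$ and $c(vx)\ne c(vy)$, then $c(xy)\in\{c(vx),c(vy)\}$. Orient each such edge, from $x$ to $y$ when $c(xy)=c(vx)$. A triangle with all three edges oriented is rainbow if and only if it is cyclic. In particular, all triangles of $\mathcal T$ are cyclic.

Make the following random choices independently. Give each colour a uniform label in $\{1,2,3\}$, and delete a uniformly chosen endpoint of each edge of $M$. Let $V_i$ consist of the surviving vertices $x\ne v$ for which $c(vx)$ has label $i$. All edges between different sets $V_i$ are oriented, so Lemma 3 applies.

A triangle of $\mathcal T$ survives with probability at least $1/8$. Given that it survives, it is positive with probability $1/9$. Hence $|\mathcal T|/72\le2n$. ∎

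## 3. Selecting edges

A *module* is a set $X\subseteq V$ with $2\le|X|\le n-1$ such that each vertex outside $X$ is joined to $X$ in a single colour. **In Sections 3–5 we assume that $n\ge3$ and that $c$ has no module.** Two sets are *nested* if one contains the other.

**Proposition 5.** *From each of all but at most $145n$ rainbow triangles, one can select an edge $e$ and assign to it a set $D_e$, its domain, with $e\subseteq D_e\subseteq V\setminus\{z_e\}$, so that the following hold.*

* **(D1)** *If $e=xy$ is selected, then all but at most one $u\in D_e$ satisfy $c(z_eu)\in\{c(z_ex),c(z_ey)\}$.*
* **(D2)** *The selected edges at any vertex can be split into two families, in each of which the domains are pairwise nested. Moreover, two selected edges that share a vertex and have different colours have nested domains.*
* **(D3)** *Every 2-connected graph $H$ formed by selected edges has an edge $e$ with $V(H)\subseteq D_e$.*

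*Proof.* **The cells.** Fix $v_0\in V$. We build a rooted tree of sets, called *cells*, with root $X_0=V\setminus\{v_0\}$.

A cell $X$ with $|X|\ge2$ is not a module. So we can choose a vertex $p(X)\notin X$ that is joined to $X$ in at least two colours. The *children* of $X$ are the nonempty sets
$$\{x\in X:c(p(X)x)=\alpha\},$$
and we call $\alpha$ the colour of this child. Singletons have no children. Necessarily $p(X_0)=v_0$. Any two cells are nested or disjoint.

Let $A,B$ be distinct children of a cell $Z$, with colours $\alpha,\beta$. An edge between $A$ and $B$ of any other colour forms a rainbow triangle with $p(Z)$, which lies outside $Z$. This gives:

> **(S)** Each vertex of $B$ sends to $A$ at most one edge with colour outside $\{\alpha,\beta\}$. No such edge lies in a rainbow triangle contained in $Z$.

Now let $X\ne X_0$ be a cell with $|X|\ge2$. The vertex $v_0$ is joined to $X$ in one colour, so $p(X)\in X_0$. In the smallest cell containing $X\cup\{p(X)\}$, the set $X$ and the vertex $p(X)$ lie in different children. By (S), the edges from $p(X)$ to $X$ use at most two colours, apart from at most one edge.

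Hence **$X$ has either two children, or three children of which at least one is a singleton.** In the latter case, fix a singleton child and call it $\{w(X)\}$.

**The selection.** Discard the rainbow triangles that contain $v_0$ or meet three children of $X_0$. By Lemma 4, there are at most $n/2+144n\le145n$ of them.

For each remaining rainbow triangle $T$, let $Z(T)$ be the smallest cell containing it. There are two possibilities.

*First kind: $T=xyz$, where $x,y$ lie in a child $A$ of $Z(T)$ and $z$ lies in another child $B$.* Select $e=xy$ and put $D_e=A$. By (S), the distinct colours $c(zx),c(zy)$ are the colours of $A$ and $B$ in some order. So (D1) follows from (S).

*Second kind: $T$ meets three children of $Z=Z(T)$.* Then $Z\neq X_0$, and $T=wab$ with $w=w(Z)$, $a\in A$ and $b\in B$, where $\{w\},A,B$ are the children of $Z$. Let their colours be $\gamma,\alpha,\beta$, respectively.

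By (S), the edges of $T$ have the colours $\alpha,\beta,\gamma$ in some order, and $c(ab)\ne\gamma$. Interchanging the names of $A$ and $B$ if necessary, we may assume that $c(wa)=\gamma$. Select $e=wa$ and put $D_e=A\cup\{w\}$. The apex of $e$ is $b$, and $\{c(bw),c(ba)\}=\{\alpha,\beta\}$. So (D1) again follows from (S).

**Proof of (D2).** No selected edge contains $v_0$. For $x\ne v_0$, let
$$X_0=Z_0\supset Z_1\supset\dots\supset Z_t=\{x\}$$
be the cells containing $x$. A selected edge at $x$ comes from a triangle $T$ with $Z(T)=Z_i$ for some $i<t$. Call the edge *special* if $T$ is of the second kind and $x=w(Z_i)$.

A non-special edge has domain $Z_{i+1}$ or $Z_{i+1}\cup\{w(Z_i)\}$. Since $Z_{i+1}\subseteq Z_{i+1}\cup\{w(Z_i)\}\subseteq Z_i$, all these domains are pairwise nested.

Suppose that special edges exist. They have $i=t-1$, so $Z_{t-1}$ has three children $\{x\},A,B$. All special edges have the colour of the child $\{x\}$, and each has domain $A\cup\{x\}$ or $B\cup\{x\}$. In this situation every non-special edge at $x$ has $i<t-1$, so its domain contains $Z_{t-1}$.

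Take the special edges with domain $B\cup\{x\}$ as one family, and all other selected edges at $x$ as the other. Both assertions of (D2) follow.

**Proof of (D3).** Let $Z$ be the smallest cell containing $V(H)$. Suppose first that some edge $e$ of $H$ comes from a triangle $T$ with $Z(T)\supsetneq Z$. Then $e$ lies inside the child of $Z(T)$ that contains $Z$. So $T$ is of the first kind, and $D_e\supseteq Z\supseteq V(H)$.

Otherwise, every edge of $H$ joining two different children of $Z$ comes from a triangle $T$ with $Z(T)=Z$. Such a triangle is of the second kind, so the edge contains $w=w(Z)$. Since $H$ is connected and meets at least two children of $Z$, there is such an edge $e=wa$. Since $H-w$ is connected and has no edge between different children, it lies in the child $A$ containing $a$. Hence $V(H)\subseteq A\cup\{w\}=D_e$. ∎

Fix such a selection. A vertex $u$ is *regular* for a selected edge $e=xy$ if $u\in D_e$ and $c(z_eu)\in\{c(z_ex),c(z_ey)\}$. Both ends of $e$ are regular for $e$. By (D1), at most one vertex of $D_e$ is not.

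## 4. Selected edges of one colour

**Lemma 6.** *Let $H$ be a graph on $m+1\ge2$ vertices whose edges are selected and all have the same colour. Then $H$ has at most $f(m):=\frac12m\log m+m$ edges.*

*Proof.* We use induction on $m$. The case $m=1$ is trivial.

For $m\ge2$, we first find a partition $V(H)=A\cup B\cup\{w\}$, with $A$ and $B$ nonempty, such that the edges of $H$ between $A$ and $B$ form a matching. If $H$ is not 2-connected, there is such a partition with no edges between $A$ and $B$.

If $H$ is 2-connected, then (D3) gives an edge $e=xy$ of $H$ with $V(H)\subseteq D_e$. By (D1), we can choose $w\in V(H)\setminus\{x,y\}$ so that all other vertices of $H$ are regular for $e$. Let $A$ and $B$ consist of the vertices of $H-w$ joined to $z_e$ in the colours $c(z_ex)$ and $c(z_ey)$, respectively. Each edge of $H$ between $A$ and $B$ has colour $c(e)$, and so forms a rainbow triangle with $z_e$. These edges therefore form a matching.

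Put $a=|A|$ and $b=|B|$, so that $a+b=m$. Applying induction to $H[A\cup\{w\}]$ and $H[B\cup\{w\}]$ gives
$$|E(H)|\le f(a)+f(b)+\min(a,b).$$
For $\lambda\in[0,\frac12]$ we have
$$2\lambda\le-\lambda\log\lambda-(1-\lambda)\log(1-\lambda),$$
because the right side is concave and equality holds at both endpoints. Taking $\lambda=\min(a,b)/m$ gives $a\log a+b\log b+2\min(a,b)\le m\log m$. Hence $|E(H)|\le f(m)$. ∎

By Lemma 2, each vertex meets selected edges of at most 10 colours. So Lemma 6 already shows that there are $O(n\log n)$ selected edges. The next section removes the loss in the constant.

## 5. Separating the colours

**Proposition 7.** *One can assign a colour $\mu(x)$ to each vertex $x$ so that all but at most $500n$ selected edges $xy$ satisfy $c(xy)=\mu(x)=\mu(y)$.*

Fix a linear order of the selected edges in which $|D_e|$ is non-increasing. The words "first", "last" and "later" refer to this order.

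At each vertex $x$, partition the selected edges $e\ni x$ into *classes at $x$*, according to their family in (D2) and the ordered pair $(c(e),c(xz_e))$. By Lemma 2, there are at most 20 classes at each vertex. Property (D2) gives:

> **(N)** Let $e,e'$ be selected edges at $x$, with $e'$ later than $e$. If they lie in the same class at $x$, or have different colours, then $D_{e'}\subseteq D_e$.

A vertex regular for $e$ is never joined to $z_e$ in the colour $c(e)$. This gives:

> **(P)** Let $u,u'$ be regular for $e$, with $c(uu')=c(e)$. If $z_euu'$ is not rainbow, then $c(z_eu)=c(z_eu')$. In particular, this conclusion holds if $uu'$ and $e$ have exactly one common endpoint.

Let $e=xr$ be a selected edge. A vertex $g\notin\{x,r,z_e\}$ is an *$x$-witness* of $e$ if
$$c(gr)=c(gz_e)=c(e)\qquad\text{and}\qquad c(gx)=c(z_ex).$$
We first show that at each vertex, all but boundedly many selected edges outside one colour have common witnesses. We then show that there are only $O(n)$ such edges in total.

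**Lemma 8.** *For each vertex $x$ there are a colour $\mu(x)$ and a set $F_x$ of selected edges at $x$ such that:*

1. *at most $400$ selected edges at $x$ neither have colour $\mu(x)$ nor lie in $F_x$;*
2. *any two edges of $F_x$, not necessarily distinct, have at least four common $x$-witnesses.*

*Proof.* If there are at most 340 selected edges at $x$, take $F_x=\emptyset$ and any colour $\mu(x)$.

Otherwise, some 18 of the first 341 selected edges at $x$ lie in one class. List them in order as $e_i=xg_i$, for $1\le i\le18$. Let $y_i$ be the apex of $e_i$, and let $\mu=\mu(x)$ be their common colour.

Let $F'$ be the set of selected edges $xr$ such that:

* $xr$ is not among the first 341 selected edges at $x$;
* $c(xr)\ne\mu$;
* $r$ is regular for each of $e_1,\dots,e_{18}$.

By (N), the first two conditions imply that $r\in D_{e_i}$ for all $i$. So the third condition excludes at most 18 further edges.

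*Claim.* If $xr\in F'$, then $c(g_ir)=c(xr)$ for all but at most three indices $i$.

Since $r\in D_{e_i}$, we have $r\ne y_i$. So $xg_ir$ is not rainbow, and (T) gives $c(g_ir)\in\{\mu,c(xr)\}$. Suppose that $c(g_ir)=\mu$ for four indices, and let $i$ be the smallest of them. Applying (P) to $e_i$ and the edge $g_ir$ gives
$$c(y_ir)=c(y_ig_i).$$
By (N), the vertices $g_j$ for the other three indices lie in $D_{e_i}$, so at least two of them are regular for $e_i$. For each of these two, applying (P) to $e_i$ and the edge $xg_j$ gives
$$c(y_ig_j)=c(y_ix).$$
Then $y_irg_j$ has the three distinct colours $c(y_ig_i)$, $c(y_ix)$ and $\mu$. So the edge $y_ir$ lies in two rainbow triangles. This contradiction proves the claim.

Obtain $F_x$ from $F'$ by deleting the last two edges of $F'$ in each class at $x$, or all of them if there are fewer than two. Since $341+18+40\le400$, assertion 1 holds.

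Now let $e=xr\in F_x$ have apex $z$ and colour $R$. There are two later edges of $F'$ in the same class at $x$. By (N) and (D1), one of them, say $xr'$, has $r'$ regular for $e$. By (P), $c(zr')=c(zx)$.

By the claim, all but at most six of the vertices $g_i$ satisfy $c(g_ir)=c(g_ir')=R$. At most one of these forms a rainbow triangle with $z$ and $r'$. Let $g$ be any of the others. Then $g\ne z$ because $c(zr)\ne R$, so $g\notin\{x,r,z\}$.

The triangles $gzr$ and $gzr'$ are not rainbow, so (T) gives
$$c(gz)\in\{R,c(zr)\}\cap\{R,c(zx)\}=\{R\}.$$
Applying (T) to $gzx$ now gives $c(gx)\in\{R,c(zx)\}$. Since $c(gx)=\mu\ne R$, we have $c(gx)=c(zx)$. Thus $g$ is an $x$-witness of $e$.

So for each edge of $F_x$, at most seven of $g_1,\dots,g_{18}$ fail to be $x$-witnesses. Two edges therefore have at least $18-14=4$ common $x$-witnesses. ∎

**Lemma 9.** $\sum_{x\in V}|F_x|\le100n$.

*Proof.* Let $\mathcal A=\{(x,r):xr\in F_x\}$. We call $(x,r)$ an arc with tail $x$ and head $r$. It inherits its position in the order, and its classes, from the edge $xr$. Suppose that $|\mathcal A|>100n$.

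**Step 1: finding three edges.** For every vertex $r$ and every class at $r$, delete the last three arcs with head $r$ in that class. Call the remaining set $\mathcal A'$. Next, for every vertex $x$ and every class at $x$, delete the last two arcs of $\mathcal A'$ with tail $x$ in that class. In both rounds, delete all the arcs in question if there are too few.

At most $60n+40n$ arcs are deleted, so some arc $(x_1,r_0)$ survives. Put $e_0=x_1r_0$.

There are two later arcs of $\mathcal A'$ with tail $x_1$ in the same class at $x_1$ as $e_0$. By (N) and (D1), one of them, say $(x_1,r)$, has $r$ regular for $e_0$. Put $e_1=x_1r$.

There are three arcs of $\mathcal A$ with head $r$ that are later than $e_1$ and in the same class at $r$ as $e_1$. By (N), their tails lie in $D_{e_1}\subseteq D_{e_0}$. So one of them, say $(x_2,r)$, has $x_2$ regular for both $e_0$ and $e_1$. Put $e_2=x_2r$.

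Let $z_i$ be the apex of $e_i$. The rainbow triangles $x_1rz_1$ and $x_2rz_2$ are distinct, so they meet only in $r$. By the definition of the classes, we can write
$$R=c(e_0)=c(e_1)=c(e_2),\qquad G=c(z_0x_1)=c(z_1x_1),$$
$$B=c(z_1r)=c(z_2r),\qquad G'=c(z_2x_2).$$
The colours $R,G,B$ are distinct, and so are $R,G',B$.

By (P), $c(z_1x_2)=B$ and $c(z_0r)=G$. The second equality shows that $z_0\ne z_2$. So $z_0rx_2$ is not rainbow, and (P) also applies to $e_0$ and the edge $rx_2$. We obtain
$$c(z_0x_2)=G,\qquad c(z_1x_2)=B.\tag{1}$$

**Step 2: a witness at $x_1$.** The edges $e_0,e_1\in F_{x_1}$ have four common $x_1$-witnesses. Choose one of them, $g$, that forms no rainbow triangle with any of the three edges $z_0x_2$, $z_1x_2$, $x_1z_2$. Then
$$c(gz_0)=c(gz_1)=c(gr)=R,\qquad c(gx_1)=G.$$
We have $g\ne x_2$ because $c(x_2z_1)=B$, and $g\ne z_2$ because $c(z_2r)=B$.

None of the triangles in the following table is rainbow. This holds either by the choice of $g$, or because the triangle shares exactly one edge with $x_1rz_1$ or $x_2rz_2$. We apply (T) row by row, using (1).

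| Triangles | Conclusion |
|---|---|
| $gz_0x_2$ and $gz_1x_2$ | $c(gx_2)\in\{R,G\}\cap\{R,B\}=\{R\}$ |
| $gx_2z_2$ and $grz_2$ | $c(gz_2)\in\{R,G'\}\cap\{R,B\}=\{R\}$ |
| $gx_1z_2$ and $rx_1z_2$ | $c(x_1z_2)\in\{R,G\}\cap\{R,B\}=\{R\}$ |
| $x_1z_1z_2$ and $x_2z_1z_2$ | $c(z_1z_2)\in\{G,R\}\cap\{B,G'\}$ |

The last row forces
$$c(z_1z_2)=G=G'.\tag{2}$$

**Step 3: a witness at $x_2$.** The edge $e_2\in F_{x_2}$ has four $x_2$-witnesses. Choose one of them, $h$, that forms no rainbow triangle with any of the three edges $z_1r$, $z_1x_2$, $z_1z_2$.

By (2), the vertex $h$ is joined to $r,x_2,z_2$ in the colours $R,G,R$, respectively. By (1) and (2), the vertex $z_1$ is joined to them in the colours $B,B,G$. In particular $h\ne z_1$, and three applications of (T) give
$$c(hz_1)\in\{R,B\}\cap\{G,B\}\cap\{R,G\}=\emptyset .$$
This is a contradiction. ∎

*Proof of Proposition 7.* By Lemmas 8 and 9, the number of pairs $(x,e)$ in which $e$ is a selected edge at $x$ with $c(e)\ne\mu(x)$ is at most $400n+100n$. ∎

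## 6. Proof of Theorem 1

**Upper bound.** Put $\Phi(n)=\frac12n\log n+650n$, and note that $\Phi(a)+\Phi(b)\le\Phi(a+b)$. We show by induction on $n$ that $c$ has at most $\Phi(n)$ rainbow triangles. This is trivial for $n\le2$, so let $n\ge3$.

Suppose first that $c$ has a module $X$. A triangle with exactly two vertices in $X$ is not rainbow. A triangle with exactly one vertex in $X$ is not rainbow either: otherwise, replacing that vertex by another vertex of $X$ would give a second rainbow triangle on the opposite edge. So every rainbow triangle lies inside $X$ or inside $V\setminus X$. By induction, there are at most
$$\Phi(|X|)+\Phi(n-|X|)\le\Phi(n)$$
of them.

Now suppose that $c$ has no module. Apply Propositions 5 and 7. For each value $q$ of $\mu$, put $U_q=\{x:\mu(x)=q\}$. These sets partition $V$.

By Lemma 6, there are at most $\frac12|U_q|\log|U_q|+|U_q|$ selected edges of colour $q$ inside $U_q$. There are at most $500n$ other selected edges, and at most $145n$ rainbow triangles have no selected edge. Hence the number of rainbow triangles is at most
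$$145n+500n+\sum_q\Big(\frac12|U_q|\log|U_q|+|U_q|\Big)\le\frac12n\log n+646n\le\Phi(n).$$

**Lower bound.** For completeness, we recall the construction of [4, Section 3]. We may assume that $n\ge3$. Let $m=\lceil\log n\rceil$, and regard the elements of $L=\{0,1,\dots,n-m-1\}$ as $m$-bit strings, in which bit $i$ has weight $2^{i-1}$. Add $m$ vertices $y_1,\dots,y_m$, and colour as follows:

* $uy_i$ is blue if $u\in L$ has bit $i$ equal to 1;
* $uv$ is green if $u,v\in L$ differ in exactly one bit;
* every other edge is red.

The rainbow triangles are exactly the triples $uvy_i$ in which $u,v\in L$ differ precisely in bit $i$. Any two vertices of such a triple determine the third, so the colouring is almost Gallai.

Flipping bit $i$ takes at most $2^{i-1}$ elements of $L$ out of $L$. So the number of green edges, which equals the number of rainbow triangles, is at least
$$\frac12\big(m(n-m)-2^m\big)\ge\frac12n\log n-2n .$$
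Here we used $m^2\le2^m+2\le2n$. ∎
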